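\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\Dc}{\mathscr D_c}

\begin{document}

\title[Ground states beyond the Sobolev exponent]{Existence, uniqueness and nonrelativistic limit of ground states to nonlinear Dirac equation beyond the Sobolev exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider, for large $c$, the equation
\[
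-ic\,\alpha\cdot\nabla u+mc^2\beta u-|u|^{p-2}u=\omega u\quad\text{in }\R^3,
\]
whose Sobolev critical exponent is $p=3$. We prove that action ground states exist for all $2<p<6$ and that energy ground states exist for all $2<p<10/3$. These are the ranges of the limiting Schr\"odinger equation. In both cases the ground state is nondegenerate and unique up to translations and rotations. The energy is minimized among all normalized solutions, with no positivity condition, and every large $c$ is covered by the equivalence of the two notions. We also compute the first relativistic correction to the ground state levels and show that it is negative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nonlinear Dirac equations describe self-interacting relativistic fermions. When the speed of light is large, their ground states are expected to resemble those of a nonlinear Schr\"odinger equation. The two equations have different critical exponents, however, and this has restricted the comparison to small powers. The purpose of this paper is to remove that restriction for the equation
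\begin{equation}\label{NDE}\tag{$\mathrm{NDE}_\omega$}
\Dc u-|u|^{p-2}u=\omega u,\qquad u:\R^3\to\C^4 .
\end{equation}
Here $\Dc=-ic\,\alpha\cdot\nabla+mc^2\beta$, the constants $m,c$ are positive, $\omega\in\R$ and $p>2$. The form domain $H^{1/2}$ of $\Dc$ embeds in $L^p$ only for $p\le3$. For larger $p$, which includes the cubic nonlinearity $p=4$, the usual variational setting is not available.

\subsection{Ground States}
By a \emph{solution} we mean a function $u$ in the domain $H^1(\R^3,\C^4)$ of $\Dc$ which satisfies \eqref{NDE} almost everywhere. Then $|u|^{p-1}\in L^2$, so $u\in L^p$. For $p\le3$ every weak solution in $H^{1/2}$ is a solution in this sense (Lemma \ref{reg}). We call $u$ \emph{normalized} if $\|u\|_2=1$. The energy and the action are
\[
\mathcal I^c(u)=(u,\Dc u)-\frac2p\|u\|_p^p,\qquad \mathcal J^c_\omega(u)=\mathcal I^c(u)-\omega\|u\|_2^2 .
\]
Every solution satisfies $\mathcal J^c_\omega(u)=(1-\frac2p)\|u\|_p^p$.

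\begin{Def}[Ground states]\label{def}
\quad
\begin{enumerate}
\item An \emph{action ground state} minimizes $\mathcal J^c_\omega$ among all nontrivial solutions of \eqref{NDE}. We write $AG_\omega$ for the set of minimizers and $e^c_{\omega,act}$ for the minimum.
\item An \emph{energy ground state} minimizes $\mathcal I^c$ among all normalized solutions, with arbitrary frequencies $\omega\in\R$. We write $EG_c$ for the set of minimizers and $e^c_{ene}$ for the minimum.
\end{enumerate}
\end{Def}

For $p<3$, the first notion agrees with the one defined in \cite{CDG} through the reduced Nehari manifold. Indeed, that manifold contains the positive part of every nontrivial solution, and its minimizers give solutions. The second notion is more demanding than the one in \cite{CDG}, where only solutions with $\mathcal I^c(u)>0$ compete.

The limit of \eqref{NDE} with $\omega=mc^2-\lambda$ is
\begin{equation}\label{NSE}\tag{$\mathrm{NSE}_\lambda$}
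-\frac{1}{2m}\Delta f+\lambda f=|f|^{p-2}f,\qquad f:\R^3\to\C^2 .
\end{equation}
For $2<p<6$ let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^{p-1}$, and put
\[
Q_\lambda(x)=\lambda^{\frac1{p-2}}Q(\sqrt{2m\lambda}\,x),\qquad \nu=\frac{6-p}{2(p-2)} .
\]
The action ground states of \eqref{NSE} are the translates of $Q_\lambda\chi$, where $\chi\in\C^2$ and $|\chi|=1$ (Appendix \ref{app}). Their mass and action are
\[
\|Q_\lambda\|_2^2=(2m)^{-3/2}\lambda^{\nu-1}\|Q\|_2^2,\qquad e^\infty_{\lambda,act}=\lambda\|Q_\lambda\|_2^2/\nu .
\]
If $p\ne10/3$, then $\nu\neq1$, and a unique $\lambda_\infty>0$ satisfies $\|Q_{\lambda_\infty}\|_2=1$. For $p<10/3$ the minimum of $\frac1{2m}\|\nabla f\|_2^2-\frac2p\|f\|_p^p$ on the unit sphere of $L^2$ is $e^\infty_{ene}=e^\infty_{\lambda_\infty,act}-\lambda_\infty$. For $p>10/3$ the infimum is $-\infty$; see \cite{Caz}.

Chen, Ding and Guo \cite{CDG} treated $2<p<3$. They constructed energy ground states for large $c$, proved that both kinds of ground states converge along subsequences, and showed that the levels converge at the rate $O(c^{-2})$. For $c$ outside a countable set they also proved that the Lagrange multiplier is unique and that the two notions agree. Their work suggests the following questions.

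\begin{question}\label{Q}
\quad
\begin{enumerate}
\item Do ground states exist for $p\ge3$, as they do for \eqref{NSE}?
\item Are they unique and nondegenerate, and can the countable exceptional set be removed?
\item Can the condition $\mathcal I^c(u)>0$ be dropped?
\item Is $c^{-2}$ the exact rate of convergence of the levels?
\end{enumerate}
\end{question}

\begin{remark}
\quad
\begin{itemize}
\item[(a)] Concerning (1), normalized solutions for $p\le8/3$ were studied in \cite{CDGW,CN}, and action ground states for $p<3$ in \cite{Ding}. Solitary waves near the threshold have been constructed by perturbation for Soler-type nonlinearities \cite{Oun,Guan,BC} and for the $H^{1/2}$-supercritical pseudo-relativistic equation \cite{CHS}. Such constructions are local: they do not compare the solution with solutions far from it. For the one-dimensional pseudo-relativistic equation, local energy minimizers in the mass-supercritical range were studied in \cite{HJ}.
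\item[(b)] Concerning (2), the closest result we know is due to Chen, Guo and Zeng \cite{CGZ}. They prove uniqueness, nondegeneracy and asymptotic expansions for the Dirac--Coulomb system, which has a subcritical Hartree nonlinearity. The use of the nondegeneracy of the limit equation goes back to Lenzmann \cite{Len}; see also \cite{GZ}.
\item[(c)] Question (3) is stated as open in \cite[Section 1.1]{CDG}.
\item[(d)] Concerning (4), the coefficient of $c^{-2}$ has been identified for the Dirac--Fock model \cite{Meng} and for the Dirac--Coulomb system \cite{CGZ}.
\end{itemize}
\end{remark}

\subsection{Main Results}
The first three theorems answer Question \ref{Q}. We write $\hat x=x/|x|$.

\begin{theorem}[Existence and uniqueness of action ground states]\label{T1}
Let $2<p<6$. There are $\e_0\in(0,\frac12)$ and $C>0$, depending only on $p$, such that the following hold whenever
\[
\omega=mc^2-\lambda,\qquad 0<\e:=\sqrt{\lambda/(2mc^2)}<\e_0 .
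\]
\begin{enumerate}
\item (Existence and uniqueness) There are real functions $\Phi,\Psi$ such that
\[
AG_\omega=\{u^\chi(\cdot-y):y\in\R^3,\ \chi\in\C^2,\ |\chi|=1\},\qquad
u^\chi(x)=\begin{pmatrix}\Phi(|x|)\chi\\-i\Psi(|x|)(\sigma\cdot\hat x)\chi\end{pmatrix}.
\]
This set is a single orbit under translations and rotations.
\item (Nondegeneracy) The kernel in $H^1$ of the linearization of \eqref{NDE} at a ground state is the six-dimensional tangent space of this orbit.
\item (Exponential decay) $|\Phi(r)|+\e^{-1}|\Psi(r)|\le C\lambda^{\frac1{p-2}}e^{-\sqrt{m\lambda/2}\,r}$.
\end{enumerate}
If $p\ge6$, then \eqref{NDE} has no nontrivial solution with $\omega\le mc^2$.
\end{theorem}

\begin{theorem}[Existence and uniqueness of energy ground states]\label{T2}
Let $2<p<10/3$ and $m>0$. There is $c_0>0$ such that for every $c>c_0$ there is exactly one $\lambda_c\in(0,2mc^2\e_0^2)$ for which the action ground states of frequency $\omega_c=mc^2-\lambda_c$ are normalized. Moreover,
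\[
EG_c=AG_{\omega_c},\qquad 0<e^c_{ene}<mc^2 .
\]
In particular, the energy ground state is unique up to translations and rotations, its multiplier is unique, and every normalized solution has positive energy.
\end{theorem}

The relativistic corrections are governed by the constant
\[
b=\|Q\|_2^{-2}\int_{\R^3}(Q^{p-2}-1)|\nabla Q|^2\,dx .
\]
Let $P_c^\pm$ be the projections onto the positive and negative spectral subspaces of $\Dc$.

\begin{theorem}[Nonrelativistic limit of ground states]\label{T3}
We have $b>0$ for all $2<p<6$, and the following hold as $c\to\infty$.
\begin{enumerate}
\item Let $2<p<6$, fix $\lambda>0$, and let $u_c=(f_c,g_c)\in AG_{mc^2-\lambda}$. After a translation, and for a unit vector $\chi_c$,
\begin{equation}\label{rates}
\|f_c-Q_\lambda\chi_c\|_{H^1}+c\Big\|g_c+\frac{i}{2mc}(\sigma\cdot\nabla Q_\lambda)\chi_c\Big\|_{H^1}+\|P_c^-u_c\|_{H^1}=O(c^{-2}).
\end{equation}
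Moreover,
\[
e^c_{mc^2-\lambda,act}=e^\infty_{\lambda,act}-\frac{b\lambda^2\|Q_\lambda\|_2^2}{2mc^2}+o(c^{-2}).
\]
\item Let $2<p<10/3$ and $u_c\in EG_c$. Then \eqref{rates} holds with $\lambda=\lambda_\infty$, and
\[
\lambda_c=\lambda_\infty+\frac{p+2}{10-3p}\,\frac{b\lambda_\infty^2}{2mc^2}+o(c^{-2}),\qquad
e^c_{ene}=mc^2+e^\infty_{ene}-\frac{b\lambda_\infty^2}{2mc^2}+o(c^{-2}).
\]
\end{enumerate}
\end{theorem}

For $p>10/3$ the limit energy has no minimizer. Normalized solutions still exist, and we characterize them within an explicit window of frequencies.

\begin{theorem}[Normalized solutions for $p>10/3$]\label{T4}
Let $10/3<p<6$, $m>0$ and $\frac2{3p-8}<\vartheta<1$. For all large $c$ there is exactly one $\lambda_c\in(0,2mc^2\e_0^2)$ for which the elements of $AG_{mc^2-\lambda_c}$ are normalized, and $\lambda_c\to\lambda_\infty$. These elements are precisely the minimizers of $\mathcal I^c$ among the normalized solutions with frequency in $[\vartheta mc^2,mc^2)$.
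\end{theorem}

\begin{remark}
\quad
\begin{itemize}
\item[(a)] The range of $p$ in Theorem \ref{T1} is optimal. The conclusion of Theorem \ref{T2} does not persist at $p=10/3$: by \eqref{dM} and \eqref{exp} below, for fixed $m$ no action ground state with sufficiently small $\e$ is normalized.
\item[(b)] We do not know whether the restriction on the frequency in Theorem \ref{T4} can be removed. For $p>3$ we also make no claim about weak solutions outside the domain of $\Dc$.
\end{itemize}
\end{remark}

We first construct a branch of symmetric solutions by perturbation, in the spirit of \cite{Oun,Guan,BC,CHS}. The main task is to show that no other solution does as well. For $p>3$, a bound on the action gives no bound in $L^\infty$, so a competitor could carry narrow peaks of arbitrarily small action. We work in $W^{1,p'}$, which the action does control, and we exclude the peaks by subtracting the Pohozaev identities of the competitor and of the branch. The $L^p$ term then has a favorable sign precisely because $p>3$. Schaaf \cite{Sch} used a Pohozaev identity for a difference to prove uniqueness for supercritical scalar problems on bounded domains; see also \cite{DS}. We adapt her idea to an indefinite system on $\R^3$ with a six-dimensional kernel.

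For the energy, the key step is an estimate on the frequency. It shows that every normalized solution with energy at most $mc^2$ lies in the regime of Theorem \ref{T1}. We then compare action and energy as in \cite{DST,CDG}.

\medskip
\noindent{\bf Outline of the paper.} Section \ref{S2} contains the Pohozaev identities and the rescaled equation. Section \ref{S3} constructs the branch. Theorems \ref{T1}--\ref{T4} are proved in Sections \ref{S4}--\ref{S7}, respectively. Facts about $Q$ are collected in Appendix \ref{app}.

\medskip
\noindent{\bf Notations.}
\begin{itemize}
\item $\|\cdot\|_q$ is the $L^q(\R^3)$ norm, $p'=p/(p-1)$, and $(u,v)=\Re\int\langle u,v\rangle\,dx$.
\item Derivatives, kernels and orthogonality are understood over $\R$.
\item $\sigma_k$ are the Pauli matrices, $\alpha_k=\left(\begin{smallmatrix}0&\sigma_k\\\sigma_k&0\end{smallmatrix}\right)$ and $\beta=\operatorname{diag}(I_2,-I_2)$.
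\item $D=-i\sigma\cdot\nabla$, so that $D^2=-\Delta$. Also $\chi_0=(1,0)^T$ and $\chi_1=(0,1)^T$.
\item $N(v)=|v|^{p-2}v$ and $\theta=\frac32-\frac3p$.
\item The constant $C$ may vary, but it never depends on $c$ or $\e$. The number $\e_0$ will be decreased finitely many times, depending only on $p$.
\end{itemize}

\section{Preliminary Results}\label{S2}

For $u=(f,g)$ with $f,g:\R^3\to\C^2$, equation \eqref{NDE} reads
\begin{equation}\label{sys}
cDg+(mc^2-\omega)f=|u|^{p-2}f,\qquad cDf-(mc^2+\omega)g=|u|^{p-2}g .
\end{equation}

\begin{lemma}\label{reg}
If $2<p\le3$, every weak solution $u\in H^{1/2}$ belongs to $H^1$.
\end{lemma}
\begin{proof}
Let $V_t=|u|^{p-2}1_{\{|u|>t\}}$. Since $u\in L^3$, we have $\|V_t\|_3\to0$ as $t\to\infty$. By the Sobolev inequalities, multiplication by $V_t$ has small norm from $H^1$ to $L^2$ and from $H^{1/2}$ to $H^{-1/2}$. So for large $t$ the operator $\Dc-V_t$ is an isomorphism between both pairs of spaces. As $(\Dc-V_t)u\in L^2$, we get $u\in H^1$.
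\end{proof}

\begin{lemma}[Pohozaev identities]\label{poh}
Let $p>2$, $\omega\in\R$, and let $u=(f,g)$ be a solution. Put $P=\|u\|_p^p$ and $X=\int|u|^{p-2}|g|^2$. Then
\begin{gather}
(u,-ic\,\alpha\cdot\nabla u)=2\theta P,\label{p1}\\
(mc^2-\omega)\|f\|_2^2+X=(1-\theta)P,\qquad (mc^2+\omega)\|g\|_2^2+X=\theta P,\label{p2}\\
(mc^2+\omega)\|g\|_2^2-(mc^2-\omega)\|f\|_2^2=(2\theta-1)P.\label{p3}
\end{gather}
\end{lemma}
\begin{proof}
For $a\in C_c^\infty(\R^3,\R^3)$, integration by parts gives
\[
2((\Dc-\omega)u,a\cdot\nabla u)=\sum_{j,k}(u,-ic\,\partial_ja_k\,\alpha_j\partial_ku)-((\operatorname{div}a)u,(\Dc-\omega)u).
\]
This holds for smooth $u$, and by density for $u\in H^1$. Since $N(u)\in L^2$, we have $|u|^p\in W^{1,1}$, and the left side equals $-\frac2p\int|u|^p\operatorname{div}a$. Take $a=x\zeta(x/R)$, where $\zeta$ is a cutoff equal to $1$ near $0$, and let $R\to\infty$. We obtain $-\frac6pP=(u,-ic\,\alpha\cdot\nabla u)-3P$, which is \eqref{p1}. Equivalently, $c(Df,g)=\theta P$. Pairing the equations \eqref{sys} with $f$ and $g$ gives \eqref{p2}, and subtraction gives \eqref{p3}.
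\end{proof}

From now on $2<p<6$, unless stated otherwise. For $\omega=mc^2-\lambda$ with $\lambda>0$, we set
\begin{equation}\label{scale}
u(x)=\lambda^{\frac1{p-2}}(J_\e z)(\sqrt{2m\lambda}\,x),\qquad z=(f,h),\qquad J_\e z=(f,\e h),\qquad \e^2=\frac{\lambda}{2mc^2}.
\end{equation}
Then \eqref{NDE} becomes
\begin{equation}\label{E}
A_\e z=J_\e N(J_\e z),\qquad A_\e=-i\alpha\cdot\nabla+B_\e,\qquad B_\e=\operatorname{diag}(I_2,-(1-\e^2)I_2),
\end{equation}
and $\mathcal J^c_\omega(u)=(2m)^{-3/2}\lambda^\nu\big((z,A_\e z)-\frac2p\|J_\e z\|_p^p\big)$. With $P=\|J_\e z\|_p^p$ and $X=\e^2\int|J_\e z|^{p-2}|h|^2$, Lemma \ref{poh} gives, for $\e>0$,
\begin{gather}
\|f\|_2^2+X=(1-\theta)P,\qquad (1-\e^2)\|h\|_2^2+X=\theta P,\label{q1}\\
(z,B_\e z)+(2\theta-1)P=0.\label{q2}
\end{gather}
Note that $2\theta-1=2(p-3)/p$. At $\e=0$, equation \eqref{E} says that $h=Df$ and $-\Delta f+f=|f|^{p-2}f$.

We have
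\begin{equation}\label{inv}
A_\e^{-1}=\begin{pmatrix}1-\e^2&D\\D&-1\end{pmatrix}(-\Delta+1-\e^2)^{-1}.
\end{equation}
By Mikhlin's theorem, $A_\e:W^{1,q}\to L^q$ is therefore an isomorphism for $1<q<\infty$. Its inverse is bounded and continuous in $\e$ for $|\e|\le\frac12$. In particular, every solution of \eqref{E} with $|\e|\le\frac12$ satisfies
\begin{equation}\label{W}
\|z\|_{W^{1,p'}}\le CP^{1/p'} .
\end{equation}
Since $p<6$, the space $W^{1,p'}$ embeds in $L^2$, and the embedding is locally compact. If $p\le3$, it also embeds in $L^p$.

For $U\in SU(2)$, define $R_U\in SO(3)$ by $U(\sigma\cdot x)U^*=\sigma\cdot R_Ux$. Equation \eqref{E} is invariant under translations and under the rotations $z\mapsto\operatorname{diag}(U,U)z(R_U^{-1}\cdot)$. We call their compositions \emph{symmetries}.

Finally, we record three pointwise inequalities. The map $N$ is $C^1$ on $\C^4$, and $N'(a)$ is symmetric. Put $\mathcal R(a,v)=N(a+v)-N(a)-N'(a)v$. There is $\kappa>0$ such that, for every $\delta>0$,
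\begin{gather}
|\mathcal R(a,v)|\le\delta|a|^{p-2}|v|+C_\delta|v|^{p-1},\label{n1}\\
|\mathcal R(a,v)|\le C(|a|^{p-3}|v|^2+|v|^{p-1})\qquad\text{if }p\ge3,\label{n2}\\
|a+v|^p-|a|^p-p\,\Re\langle N(a),v\rangle\ge\kappa|v|^p.\label{n3}
\end{gather}
By homogeneity and continuity it suffices to take $|a|=1$. The inequalities then follow from Taylor's formula for small $v$ and from the growth of both sides for large $v$. For the remaining $v$ they follow by compactness and, in \eqref{n3}, strict convexity.

\section{Existence of a nondegenerate branch}\label{S3}

Given real functions $\phi,\psi$ and $\chi\in\C^2$, consider the spinor
\begin{equation}\label{ans}
\big(\phi(|x|)\chi,\,-i\psi(|x|)(\sigma\cdot\hat x)\chi\big).
\end{equation}
The rotation associated with $U$ replaces $\chi$ by $U\chi$. Let $\mathcal X$ and $\mathcal Y$ be the closed real subspaces of $H^1\cap W^{1,4}$ and $L^2\cap L^4$ formed by the spinors \eqref{ans} with $\chi=\chi_0$. Elements of $\mathcal X$ are continuous and vanish at infinity, and $\|z\|_\infty\le C\|z\|_{\mathcal X}$. We have
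\[
D(\phi\chi)=-i\phi'(\sigma\cdot\hat x)\chi,\qquad D\big(-i\psi(\sigma\cdot\hat x)\chi\big)=-(\psi'+2\psi/r)\chi .
\]
Also, $(-\Delta+1-\e^2)^{-1}$ preserves radial functions and radial vector fields. By \eqref{inv}, $A_\e:\mathcal X\to\mathcal Y$ is an isomorphism.

The spinor $Z_0=(Q\chi_0,D(Q\chi_0))\in\mathcal X$ solves \eqref{E} at $\e=0$. The linearization at $Z_0$ is
\[
L_0(f,h)=\big(Dh+f-N'(Q\chi_0)f,\ Df-h\big).
\]
It differs from $A_0$ by a bounded coefficient vanishing at infinity, hence by a compact operator from $W^{1,q}$ to $L^q$. If $(f,h)\in L^2$ and $L_0(f,h)=0$, then $h=Df$, $f\in H^2$ and $-\Delta f+f=N'(Q\chi_0)f$. Applying (Q2) of Appendix \ref{app} to the four real components of $f$, we get
\begin{equation}\label{ker}
h=Df,\qquad f=\sum_{k=1}^3a_k\partial_kQ\,\chi_0+Q\eta,\qquad a_k\in\R,\quad\eta\in\operatorname{span}_\R\{i\chi_0,\chi_1,i\chi_1\}.
\end{equation}

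\begin{proposition}\label{branch}
There is a $C^1$ curve $(-\e_0,\e_0)\ni\e\mapsto Z_\e\in\mathcal X$ of solutions of \eqref{E} through $Z_0$ such that
\[
\|Z_\e-Z_0\|_{\mathcal X}\le C\e^2,\qquad |Z_\e(x)|\le Ce^{-|x|/2},\qquad |x\cdot\nabla Z_\e(x)|\le C(1+|x|)e^{-|x|/2}.
\]
\end{proposition}
\begin{proof}
Since $N'$ is uniformly continuous on bounded sets, the map $\mathcal F(\e,z)=A_\e z-J_\e N(J_\e z)$ is $C^1$ from $\R\times\mathcal X$ to $\mathcal Y$. Its derivative in $z$ at $(0,Z_0)$ is $L_0:\mathcal X\to\mathcal Y$. This operator is Fredholm of index zero, and it is injective by \eqref{ker}. The implicit function theorem gives the curve. Because $|\nabla Q|\le CQ$, we have $\|\mathcal F(\e,Z_0)\|_{\mathcal Y}\le C\e^2$. The first estimate now follows from
\[
0=\mathcal F(\e,Z_\e)=\mathcal F(\e,Z_0)+(L_0+o(1))(Z_\e-Z_0).
\]

Let $\phi,\psi$ be the profiles of $Z_\e$, and let $V=|J_\e Z_\e|^{p-2}$. Then
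\begin{equation}\label{ode}
\phi'=(1-\e^2+\e^2V)\psi,\qquad \psi'+2\psi/r=(1-V)\phi .
\end{equation}
For small $\e_0$ there is $r_0\ge1$, independent of $\e$, such that $V\le\frac12$ for $r\ge r_0$. On this interval,
\[
(r^2\phi\psi)'=r^2\big((1-\e^2+\e^2V)\psi^2+(1-V)\phi^2\big)\ge\tfrac12r^2(\phi^2+\psi^2).
\]
Put $I(r)=\int_r^\infty t^2(\phi^2+\psi^2)\,dt$. As $r^2\phi\psi$ is integrable, integration gives $I\le-2r^2\phi\psi\le-I'$. Hence $I(r)\le Ce^{-r}$. By \eqref{ode}, $|(\phi^2+\psi^2)'|\le C(\phi^2+\psi^2)$ for $r\ge r_0$, so $\phi^2+\psi^2\le CI(r)$ there. This proves the second estimate. The third follows from \eqref{ode}.
\end{proof}

Let $Z^\chi_\e$ be the spinor \eqref{ans} with the profiles of $Z_\e$. The orbit of $Z_\e$ under the symmetries, and its tangent space at $Z_\e$, are
\begin{gather*}
\mathcal O_\e=\{Z_\e^\chi(\cdot-y):y\in\R^3,\ |\chi|=1\},\\
K_\e=\operatorname{span}_\R\{\partial_1Z_\e,\partial_2Z_\e,\partial_3Z_\e,Z_\e^{i\chi_0},Z_\e^{\chi_1},Z_\e^{i\chi_1}\}.
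\end{gather*}
The linearized operator $L_\e=A_\e-J_\e N'(J_\e Z_\e)J_\e$ is symmetric on $H^1$.

\begin{lemma}\label{lin}
For $|\e|<\e_0$,
\begin{equation}\label{coer}
\|w\|_{W^{1,p'}}\le C\|L_\e w\|_{p'}\qquad\text{for all }w\in W^{1,p'}\text{ with }w\perp K_\e\text{ in }L^2 .
\end{equation}
Moreover, the kernel of $L_\e$ in $H^1$ is $K_\e$, and $\dim K_\e=6$.
\end{lemma}
\begin{proof}
Denote the six generators of $K_\e$ by $k_{j,\e}$. As $\e\to0$, they converge in $L^2$ to the linearly independent $k_{j,0}$. Also, $L_\e\to L_0$ in the norm of operators from $W^{1,p'}$ to $L^{p'}$. The operator $L_0$ is Fredholm between these spaces, and its kernel is $K_0$ by \eqref{ker}. Thus
\[
\|w\|_{W^{1,p'}}\le C\Big(\|L_\e w\|_{p'}+\sum_j|(w,k_{j,\e})|\Big)
\]
for $\e=0$, and by perturbation for small $\e$. This proves \eqref{coer}.

Differentiating the equation along the orbit gives $L_\e k_{j,\e}=0$, and then $k_{j,\e}\in H^1$. Conversely, let $w\in H^1$ and $L_\e w=0$. After subtracting an element of $K_\e$, we may assume $w\perp K_\e$. The decay of $Z_\e$ gives $A_\e w\in L^{p'}$, so $w\in W^{1,p'}$. Now \eqref{coer} yields $w=0$.
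\end{proof}

\section{Uniqueness of action ground state}\label{S4}

We first show that solutions of small action are close to the orbit. We then show that they lie on it.

\begin{lemma}\label{comp}
Let $\e_n\to0^+$, and let $z_n$ be nontrivial solutions of \eqref{E} with $\e=\e_n$. Suppose that $P_n=\|J_{\e_n}z_n\|_p^p$ satisfies $\limsup P_n\le\|Q\|_p^p$. Then $P_n\to\|Q\|_p^p$ and $\operatorname{dist}_{L^2}(z_n,\mathcal O_0)\to0$.
\end{lemma}
\begin{proof}
It suffices to prove this along a subsequence. By \eqref{W}, the sequence $z_n=(f_n,h_n)$ is bounded in $W^{1,p'}$. We claim that
\begin{equation}\label{low}
P_n\le C\|z_n\|_2^2\qquad\text{for large }n.
\end{equation}
For $p>3$ this follows from \eqref{q2}. For $p\le3$, H\"older's inequality and \eqref{W} give
\[
X_n\le\e_n^2P_n^{1-2/p}\|h_n\|_p^2\le C\e_n^2P_n^{3-4/p}\le C\e_n^2P_n,
\]
and \eqref{low} follows from the second identity in \eqref{q1}.

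Combining \eqref{low} with \eqref{W} gives $P_n\le CP_n^{2/p'}$. Since $2/p'>1$, both $P_n$ and $\|z_n\|_2$ are bounded away from zero. As in \cite{Lions}, we tile $\R^3$ by unit cubes $\Omega_j$ and use the Sobolev inequality on each of them:
\[
\|z_n\|_2^2\le C\|z_n\|_{W^{1,p'}}^{p'}\sup_j\|z_n\|_{L^2(\Omega_j)}^{2-p'} .
\]
After translations we may therefore assume that $z_n\to z=(f,h)\ne0$ weakly in $W^{1,p'}$, strongly in $L^2_{loc}$, and almost everywhere.

The sequence $J_{\e_n}z_n$ is bounded in $L^p$ and converges to $(f,0)$ almost everywhere. Hence $N(J_{\e_n}z_n)\rightharpoonup N((f,0))$ in $L^{p'}$, and $z$ solves \eqref{E} with $\e=0$. Thus $Df=h\in L^2$, and $f$ is a nontrivial $H^1$ solution of $-\Delta f+f=|f|^{p-2}f$. By Lemma \ref{nls} and Fatou's lemma,
\[
\|Q\|_p^p\le\|f\|_p^p\le\liminf P_n\le\limsup P_n\le\|Q\|_p^p .
\]
So $z\in\mathcal O_0$, and $J_{\e_n}z_n\to(f,0)$ strongly in $L^p$. It follows that $z_n=A_{\e_n}^{-1}J_{\e_n}N(J_{\e_n}z_n)\to z$ in $W^{1,p'}$, hence in $L^2$.
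\end{proof}

The next proposition is the heart of the proof. It assumes closeness only in $L^p$.

\begin{proposition}\label{rigid}
There is $\delta_0>0$ with the following property. Let $0<\e<\e_0$, and let $Z_\e+w$ be a solution of \eqref{E} with $w\perp K_\e$ and $\|J_\e w\|_p\le\delta_0$. Then $w=0$.
\end{proposition}
\begin{proof}
We drop the index $\e$ and put $W=JZ$, $v=Jw$ and $\mathcal R=\mathcal R(W,v)$. Then $w\in H^1\cap W^{1,p'}$, $|v|\le|w|$, and
\[
Lw=J\mathcal R .
\]
Since $W$ is uniformly bounded, \eqref{coer} and \eqref{n1} give $\|w\|_{W^{1,p'}}\le C\delta\|w\|_{p'}+C_\delta\|v\|_p^{p-1}$. Choosing $\delta$ small, we obtain
\begin{equation}\label{r1}
\|w\|_{W^{1,p'}}\le C\|v\|_p^{p-1}.
\end{equation}
If $p\le3$, the Sobolev inequality gives $\|v\|_p\le C\|v\|_p^{p-1}$, so $v=0$ when $\delta_0$ is small.

Now let $p>3$. Subtract the identity \eqref{q2} for $Z$ from the same identity for $Z+w$. Since $2\theta-1=2(p-3)/p>0$, inequality \eqref{n3} gives
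\begin{equation}\label{r2}
0\ge2\big(BZ+(p-3)JN(W),\,w\big)+(w,Bw)+(2\theta-1)\kappa\|v\|_p^p .
\end{equation}
The first term looks linear in $w$, but it is of higher order. To see this, apply $x\cdot\nabla$ to the equation for $Z$, and use $N'(W)W=(p-1)N(W)$. We find
\[
L(x\cdot\nabla Z)=-i\alpha\cdot\nabla Z=JN(W)-BZ,\qquad LZ=-(p-2)JN(W).
\]
Therefore $Y=Z+x\cdot\nabla Z$ satisfies
\[
LY=-BZ-(p-3)JN(W).
\]
By Proposition \ref{branch}, $Y\in L^2$ and $\|Y\|_\infty\le C$. Since $LY\in L^2$, we also have $Y\in H^1$. Thus the first term in \eqref{r2} equals $-2(Y,Lw)=-2(Y,J\mathcal R)$. Using \eqref{n2}, we obtain
\[
\|v\|_p^p\le C\|w\|_2^2+C\int_{\R^3}\big(|v|^2+|v|^{p-1}\big).
\]
As $2<p-1<p$, we have $|v|^{p-1}\le\delta|v|^p+C_\delta|v|^2$. Absorbing the first term and applying \eqref{r1}, we conclude that
\[
\|v\|_p^p\le C\|w\|_2^2\le C\|v\|_p^{2p-2}.
\]
Since $2p-2>p$, again $v=0$ when $\delta_0$ is small. In both cases $w=0$, because $J$ is invertible.
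\end{proof}

\begin{proposition}\label{gap}
Under the assumptions of Lemma \ref{comp}, $z_n\in\mathcal O_{\e_n}$ for all large $n$.
\end{proposition}
\begin{proof}
We have $\operatorname{dist}_{L^2}(z_n,\mathcal O_{\e_n})\to0$. For large $n$ this distance is attained, because $\|z_n-Z^\chi_{\e_n}(\cdot-y)\|_2\to(\|z_n\|_2^2+\|Z_{\e_n}\|_2^2)^{1/2}$ as $|y|\to\infty$. After applying a symmetry to $z_n$, we may assume that it is attained at $Z_{\e_n}$. Then $w_n=z_n-Z_{\e_n}$ is orthogonal to $K_{\e_n}$ and tends to zero in $L^2$.

Consequently $J_{\e_n}z_n\to(Q\chi_0,0)$ in $L^2$. The $L^p$ norms converge by Lemma \ref{comp}, so the convergence also holds in $L^p$. Since $J_{\e_n}Z_{\e_n}$ has the same limit, $\|J_{\e_n}w_n\|_p\to0$. Proposition \ref{rigid} gives $w_n=0$ for large $n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
For small $\e>0$, every nontrivial solution $z$ of \eqref{E} with $\|J_\e z\|_p\le\|J_\e Z_\e\|_p$ belongs to $\mathcal O_\e$. Otherwise, a sequence of counterexamples would contradict Proposition \ref{gap}. The action of a solution is a fixed positive multiple of $\|J_\e z\|_p^p$, so $AG_\omega$ is the image of $\mathcal O_\e$ under \eqref{scale}. This proves (1). Parts (2) and (3) follow from Lemma \ref{lin} and Proposition \ref{branch}.

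Finally, let $p\ge6$ and $\omega\le mc^2$. Then $\theta\ge1$, and \eqref{p2} forces $X=0$. Hence $g=0$. By \eqref{sys}, $Df=0$, and so $f=0$.
\end{proof}

\section{Equivalence of action and energy ground state}\label{S5}

\subsection{Mass and action along the branch}
Write $Z_\e=(f_\e,h_\e)$, and define the $C^1$ functions
\[
s(\e)=(Z_\e,A_\e Z_\e)-\frac2p\|J_\e Z_\e\|_p^p,\qquad \mu(\e)=\|J_\e Z_\e\|_2^2 .
\]
For $\lambda\in\Lambda_c:=(0,2mc^2\e_0^2)$, the action and the mass of the elements of $AG_{mc^2-\lambda}$ are
\begin{equation}\label{dM}
d_c(\lambda)=(2m)^{-3/2}\lambda^\nu s(\e),\qquad M_c(\lambda)=(2m)^{-3/2}\lambda^{\nu-1}\mu(\e).
\end{equation}

\begin{lemma}\label{mass}
We have $d_c'=M_c$. If $p\ne10/3$, then $M_c'$ has the sign of $\nu-1$ on $\Lambda_c$. In that case, for large $c$ there is exactly one $\lambda_c\in\Lambda_c$ with $M_c(\lambda_c)=1$, and $\lambda_c\to\lambda_\infty$.
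\end{lemma}
\begin{proof}
Since $Z_\e$ solves \eqref{E}, only the explicit dependence on $\e$ contributes to $s'$. Thus
\begin{equation}\label{sprime}
s'(\e)=2\e\int_{\R^3}\big(1-|J_\e Z_\e|^{p-2}\big)|h_\e|^2 .
\end{equation}
Moreover $s=(1-\frac2p)P$ and $\nu(1-\frac2p)=1-\theta$. By \eqref{q1},
\begin{equation}\label{mus}
\nu s+\tfrac\e2s'=(1-\theta)P-X+\e^2\|h_\e\|_2^2=\mu .
\end{equation}
This is the identity $d_c'=M_c$. Next, $\lambda M_c'/M_c=\nu-1+\e\mu'/(2\mu)$, which has the sign of $\nu-1$ if $\e_0$ is small.

We may assume that $\mu$ lies between two positive constants. Then \eqref{dM} shows that $M_c$ takes the value $1$ for large $c$, and that $\lambda_c$ stays in a compact subset of $(0,\infty)$. The corresponding $\e$ tends to zero, so $\mu(\e)\to\|Q\|_2^2$ and $\lambda_c\to\lambda_\infty$.
\end{proof}

\subsection{An a priori estimate for the frequency}
The following estimate covers all real frequencies, including those in the negative continuous spectrum.

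\begin{proposition}\label{freq}
Let $m=c=1$, $2<p<10/3$ and $0<\delta\le1$. There is $M_0>0$ such that every nontrivial solution with $\mathcal I^1(u)\le\|u\|_2^2\le M_0$ has frequency $\omega\in(1-\delta,1)$.
\end{proposition}
\begin{proof}
Write $u=(f,g)$, $M=\|u\|_2^2$, $P=\|u\|_p^p$ and $V=|u|^{p-2}$. From $\mathcal I^1(u)=\omega M+(1-\frac2p)P\le M$ we get $\omega<1$. By \eqref{p1}, also $\mathcal I^1(u)=(u,\beta u)+(3-\frac8p)P$. Hence
\begin{equation}\label{PM}
P\le CM\qquad\text{if }p>8/3 .
\end{equation}
Suppose that $\omega\le1-\delta$. We show that $M$ is bounded below by a positive constant depending only on $p$ and $\delta$. Put $H(\xi)=\alpha\cdot\xi+\beta$ and $E(\xi)=\sqrt{1+|\xi|^2}$.

\smallskip
\emph{Case 1: $p\le3$.} Let $u^\pm=P_1^\pm u$. Since $\beta H+H\beta=2$, the diagonal blocks of $\beta$ with respect to the two eigenspaces of $H$ are $\pm1/E$. Since $\beta$ is unitary, its off-diagonal blocks have norm $|\xi|/E$. Writing $\alpha\cdot\xi=H-\beta$ and using \eqref{p1}, we obtain
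\begin{align*}
2\theta P&\le\int\Big(\frac{|\xi|^2}{E}\big(|\widehat{u^+}|^2-|\widehat{u^-}|^2\big)+\frac{2|\xi|}{E}|\widehat{u^+}||\widehat{u^-}|\Big)d\xi\\
&\le\int E|\widehat{u^+}|^2d\xi=\|u^+\|_{H^{1/2}}^2 .
\end{align*}
Let $q=2$ if $p\le8/3$, and $q=p$ otherwise. In both cases $\frac{p-2}q+\frac2r=1$ for some $r\in[2,3]$. Pair the equation with $u^+$ and use $E-\omega\ge\delta E$ and $H^{1/2}\subset L^r$. This gives
\[
\delta\|u^+\|_{H^{1/2}}^2\le(Vu,u^+)\le P^{1/2}\Big(\int V|u^+|^2\Big)^{1/2}\le CP^{1/2}\|u\|_q^{\frac{p-2}2}\|u^+\|_{H^{1/2}} .
\]
Therefore $P\le C\delta^{-2}P\|u\|_q^{p-2}$, so $\|u\|_q$ is bounded below. By \eqref{PM} when $q=p$, so is $M$.

\smallskip
\emph{Case 2: $3<p<10/3$.} By \eqref{p3},
\begin{equation}\label{c2}
0<(2\theta-1)P\le(1+\omega)\|g\|_2^2 ,
\end{equation}
so $|\omega|<1$. For $|\xi|\ge1$ we then have $|(H-\omega)^{-1}|\le4/E$. Since $L^{p'}\subset H^{-1}$,
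\begin{equation}\label{hi}
\int_{|\xi|\ge1}|\hat u|^2d\xi\le CP^{2/p'} .
\end{equation}
Let $\Pi$ be a Fourier multiplier whose symbol is smooth and compactly supported, takes values in $[0,1]$, and equals $1$ on the unit ball. Pair the equations \eqref{sys} with $\Pi f$ and $\Pi g$, and subtract:
\[
(1-\omega)(f,\Pi f)+(1+\omega)(g,\Pi g)=(Vf,\Pi f)-(Vg,\Pi g).
\]
By the inequalities of Bernstein and Young,
\[
(Vf,\Pi f)\le CP^{1/p'}\|\Pi f\|_2\le(1-\omega)(f,\Pi f)+C\delta^{-1}P^{2/p'} .
\]
In the last term we discard $-\int V|\Pi g|^2\le0$. The operator $\Pi$ is bounded from $L^p$ to $L^{2p/(4-p)}$, so \eqref{hi} gives
\begin{align*}
-(Vg,\Pi g)&\le\|(1-\Pi)g\|_2\,\|V\|_{\frac p{p-2}}\,\|\Pi g\|_{\frac{2p}{4-p}}\\
&\le CP^{\frac1{p'}+\frac{p-2}p+\frac1p}=CP^{2/p'} .
\end{align*}
Thus $(1+\omega)(g,\Pi g)\le C\delta^{-1}P^{2/p'}$. Together with \eqref{c2} and \eqref{hi}, this yields $P\le C\delta^{-1}P^{2/p'}$. Hence $P$ is bounded below, and by \eqref{PM} so is $M$.
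\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Here $\nu>1$. By Lemma \ref{mass}, the function $d_c(\lambda)-\lambda$ is strictly convex on $\Lambda_c$, and $\lambda_c$ is its only minimum point. The minimum is negative, because the function tends to $0$ as $\lambda\to0$. The elements $u_c$ of $AG_{\omega_c}$ are normalized, and
\[
0<\mathcal I^c(u_c)=mc^2-\lambda_c+d_c(\lambda_c)<mc^2 .
\]

Let $u$ be any normalized solution with $\mathcal I^c(u)\le\mathcal I^c(u_c)$, and let $\omega=mc^2-\lambda$ be its frequency. Write $u(x)=(mc^2)^{\frac1{p-2}}\tilde u(mcx)$. Then $\tilde u$ solves the equation with $m=c=1$ and frequency $\omega/(mc^2)$, and
\[
\frac{\mathcal I^1(\tilde u)}{\|\tilde u\|_2^2}=\frac{\mathcal I^c(u)}{mc^2}<1,\qquad \|\tilde u\|_2^2=(mc)^3(mc^2)^{-\frac2{p-2}} .
\]
The last quantity tends to zero as $c\to\infty$, because $p<10/3$. For large $c$, Proposition \ref{freq} with $\delta=2\e_0^2$ gives $\lambda\in\Lambda_c$. By Theorem \ref{T1},
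\[
\mathcal I^c(u)=mc^2-\lambda+\mathcal J^c_\omega(u)\ge mc^2-\lambda+d_c(\lambda)\ge mc^2-\lambda_c+d_c(\lambda_c)=\mathcal I^c(u_c).
\]
Both inequalities must be equalities. Hence $\lambda=\lambda_c$ and $u\in AG_{\omega_c}$, which proves $EG_c=AG_{\omega_c}$.
\end{proof}

\section{Nonrelativistic Limits of ground states}\label{S6}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
The positivity of $b$ is Lemma \ref{bpos}. Since $Z_\e\to Z_0$ in $L^2\cap L^\infty$ and $|h_0|=|\nabla Q|$, formula \eqref{sprime} gives $s'(\e)=-2\e\|Q\|_2^2(b+o(1))$. Integrating, and using \eqref{mus}, we get
\begin{equation}\label{exp}
\frac{s(\e)}{\|Q\|_2^2}=\frac1\nu-b\e^2+o(\e^2),\qquad \frac{\mu(\e)}{\|Q\|_2^2}=1-(\nu+1)b\e^2+o(\e^2).
\end{equation}

(1) Let $\lambda$ range over a compact subset of $(0,\infty)$; all estimates below are uniform. The expansion of the action follows from \eqref{dM} and \eqref{exp}. The bounds for $f_c$ and $g_c$ follow from $\|Z_\e-Z_0\|_{H^1}\le C\e^2$ and \eqref{scale}, because $\e/\sqrt{2m\lambda}=1/(2mc)$. Furthermore,
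\[
P_c^-u_c=-(|\Dc|+\omega)^{-1}P_c^-N(u_c).
\]
Since $u_c$ is bounded in $H^1\cap L^\infty$, $N(u_c)$ is bounded in $H^1$. Thus $\|P_c^-u_c\|_{H^1}=O(c^{-2})$.

(2) The condition $M_c(\lambda_c)=1$ reads
\[
(\lambda_c/\lambda_\infty)^{\nu-1}=1+(\nu+1)\frac{b\lambda_\infty}{2mc^2}+o(c^{-2}).
\]
As $\frac{\nu+1}{\nu-1}=\frac{p+2}{10-3p}$, this is the expansion of $\lambda_c$. The map $\lambda\mapsto Q_\lambda$ is locally Lipschitz into $H^2$, so \eqref{rates} follows from (1). Finally, by (1),
\[
e^c_{ene}-mc^2=d_c(\lambda_c)-\lambda_c=e^\infty_{\lambda_c,act}-\lambda_c-\frac{b\lambda_\infty^2}{2mc^2}+o(c^{-2}).
\]
The smooth function $\lambda\mapsto e^\infty_{\lambda,act}-\lambda$ is stationary at $\lambda_\infty$. Its value at $\lambda_c$ is therefore $e^\infty_{ene}+O(c^{-4})$.
\end{proof}

\section{Normalized solutions for \texorpdfstring{$p>10/3$}{p>10/3}}\label{S7}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
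Here $\nu<1$ and $\theta>2/p$. Lemma \ref{mass} gives $\lambda_c$, and $mc^2-\lambda_c\ge\vartheta mc^2$ for large $c$. Let $u_c\in AG_{mc^2-\lambda_c}$ and $P_*=\|Q_{\lambda_\infty}\|_p^p$. By (Q3), $\lambda_\infty=(1-\theta)P_*$, so
\[
\mathcal I^c(u_c)-mc^2\to(\theta-\tfrac2p)P_* .
\]
Suppose that the theorem fails along a sequence $c\to\infty$, whose index we omit. Then there are normalized solutions $u=(f,g)\notin AG_{mc^2-\lambda_c}$, with frequencies $\omega=mc^2-\lambda\in[\vartheta mc^2,mc^2)$, such that $\mathcal I^c(u)\le\mathcal I^c(u_c)$. Put $P=\|u\|_p^p$.

\smallskip
\emph{Step 1: upper bounds.} By \eqref{p2},
\[
\lambda=\lambda\|f\|_2^2+\lambda\|g\|_2^2\le\Big(1-\theta+\frac{\theta\lambda}{mc^2+\omega}\Big)P .
\]
Therefore
\[
\mathcal I^c(u)-mc^2=\Big(1-\frac2p\Big)P-\lambda\ge\Big(\theta-\frac2p-\frac{\theta\lambda}{mc^2+\omega}\Big)P .
\]
The assumption on $\vartheta$ gives $\frac{\lambda}{mc^2+\omega}\le\frac{1-\vartheta}{1+\vartheta}<1-\frac2{p\theta}$. Hence $P$ is bounded and $\lambda\le CP$. The same inequality then shows that $\limsup P\le P_*$.

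\smallskip
\emph{Step 2: nonvanishing.} Put $h=cg$ and $(F_1,F_2)=N(u)$, and let $m_c=(mc^2+\omega)/c^2$, which tends to $2m$. By \eqref{sys}, \eqref{p2} and \eqref{p3},
\begin{equation}\label{s2}
Dh+\lambda f=F_1,\qquad Df-m_ch=F_2/c,\qquad (2\theta-1)P\le m_c\|h\|_2^2\le\theta P .
\end{equation}
Since $L^{p'}\subset H^{-\theta}$ and $P$ is bounded, we deduce that
\[
\|Dh\|_{H^{-\theta}}\le CP^{1/p'},\qquad \|Df\|_{H^{-\theta}}\le CP^{1/2}.
\]
In particular $f$ is bounded in $H^{1-\theta}$.

For $K\ge1$, let $\Pi_K$ be the projection onto the frequencies $|\xi|\le K$. Then $\|(1-\Pi_K)h\|_2\le CK^{\theta-1}P^{1/p'}$. Pairing the two equations in \eqref{s2} with $\Pi_Kf$ and $\Pi_Kh$ gives
\[
m_c\|\Pi_Kh\|_2^2+\lambda\|\Pi_Kf\|_2^2=(F_1,\Pi_Kf)-c^{-1}(F_2,\Pi_Kh).
\]
By Bernstein's inequality, $\|\Pi_Kh\|_p\le C_KP^{1/2}$. Consequently
\begin{equation}\label{s3}
P\le CP^{1/p'}\big(\|\Pi_Kf\|_p+C_Kc^{-1}P^{1/2}\big)+CK^{2\theta-2}P^{2/p'} .
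\end{equation}
For $K=1$, the Gagliardo--Nirenberg inequality gives $\|\Pi_1f\|_p\le C\|\nabla\Pi_1f\|_2^\theta\le CP^{\theta/2}$. Thus $P\le CP^{1/p'+\theta/2}$. The exponent exceeds $1$, so $\liminf P>0$.

Now fix $K$ large in \eqref{s3}. We get $\liminf\|\Pi_Kf\|_p>0$, and hence $\liminf\|\Pi_Kf\|_\infty>0$, because $\|f\|_2\le1$. The operator $\Pi_K$ is convolution with an $L^2$ function. So, after translations and along a subsequence, $f$ converges weakly in $L^2$ to some $\bar f\ne0$.

\smallskip
\emph{Step 3: the limit.} We may assume that $\lambda\to\bar\lambda\ge0$, that $h$ converges weakly in $L^2$, and that $u\to(\bar f,0)$ almost everywhere. Passing to the limit in \eqref{s2}, we see that $\bar f\in H^1$ solves \eqref{NSE} with $\lambda=\bar\lambda$. By (Q3), $\bar\lambda>0$. Lemma \ref{nls} and Fatou's lemma give
\[
\|Q_{\bar\lambda}\|_p^p\le\|\bar f\|_p^p\le P_*,\qquad \|Q_{\bar\lambda}\|_2\le\|\bar f\|_2\le1 .
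\]
The first inequality implies $\bar\lambda\le\lambda_\infty$. Since $\nu<1$, the second implies $\bar\lambda\ge\lambda_\infty$.

Thus $\lambda\to\lambda_\infty$ and $\limsup P\le P_*$. After the rescaling \eqref{scale}, the sequence satisfies the assumptions of Proposition \ref{gap}. Hence $u\in AG_\omega$ for large $c$. As $u$ is normalized, $\lambda=\lambda_c$, which is a contradiction.
\end{proof}

\appendix

\section{Ground states of Nonlinear Schr\"odinger equation}\label{app}

We use the following classical facts for $2<p<6$; see \cite{Caz,Kwong,Wein,CGNT}.
\begin{itemize}
\item[(Q1)] The function $Q$ is unique and smooth, it decays exponentially together with its derivatives, and $|\nabla Q|\le CQ$. The nonnegative minimizers of $\|\phi\|_{H^1}^2/\|\phi\|_p^2$ are the positive multiples of translates of $Q$.
\item[(Q2)] On real functions in $H^2$, the kernel of $-\Delta+1-(p-1)Q^{p-2}$ is spanned by $\partial_1Q,\partial_2Q,\partial_3Q$. The kernel of $-\Delta+1-Q^{p-2}$ is spanned by $Q$.
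\item[(Q3)] Every $H^1$ solution of \eqref{NSE} with $\lambda\ge0$ satisfies the Pohozaev identities $\lambda\|f\|_2^2=(1-\theta)\|f\|_p^p$ and $\frac1{2m}\|\nabla f\|_2^2=\theta\|f\|_p^p$.
\end{itemize}
The next lemma is also known; compare \cite[Appendix A]{CDG}.

\begin{lemma}\label{nls}
Let $\lambda>0$, and let $f\in H^1(\R^3,\C^2)$ be a nontrivial solution of \eqref{NSE}. Then $\|f\|_p\ge\|Q_\lambda\|_p$ and $\|f\|_2\ge\|Q_\lambda\|_2$. Equality holds only if $f=Q_\lambda(\cdot-y)\chi$ with $|\chi|=1$.
\end{lemma}
\begin{proof}
By scaling we may take $2m=\lambda=1$. By (Q3) the two inequalities are equivalent. Since $|\nabla|f||\le|\nabla f|$, (Q1) gives
\[
\|f\|_p^{p-2}=\frac{\|f\|_{H^1}^2}{\|f\|_p^2}\ge\frac{\||f|\|_{H^1}^2}{\|f\|_p^2}\ge\|Q\|_p^{p-2}.
\]
In the case of equality, $|f|=Q(\cdot-y)>0$. The identity $|\nabla f|^2=|\nabla|f||^2+|f|^2|\nabla(f/|f|)|^2$ then shows that $f/|f|$ is constant.
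\end{proof}

\begin{lemma}\label{bpos}
For every $2<p<6$ we have $b>0$.
\end{lemma}
\begin{proof}
Let $[\,\cdot\,]$ denote the mean with respect to the probability measure $Q^2dx/\|Q\|_2^2$. Put
\[
\varrho=-Q'/Q,\qquad U=-\Delta Q/Q=\varrho'-\varrho^2+2\varrho/r .
\]
By (Q3), $k:=[U]=[\varrho^2]=3(p-2)/(6-p)$, so $p-2<\frac43k$. Multiplying the equation for $Q$ by $-\Delta Q$ and integrating gives
\[
(p-1)b=[U^2]-(p-2)k .
\]
It therefore suffices to prove $[U^2]\ge\frac43k^2$. Integration by parts in $r$ yields
\[
[U\varrho/r]=\tfrac32[\varrho^2/r^2],\qquad [U\varrho^2]=\tfrac43[\varrho^3/r]-\tfrac13[\varrho^4].
\]
Using these identities and $-\frac{20}9t^2+\frac83kt\le\frac45k^2$, we find
\begin{align*}
0\le\Big[\Big(U-\frac{4\varrho}{3r}+\frac23\varrho^2-k\Big)^2\Big]
&=[U^2]-\frac{20}9\Big[\frac{\varrho^2}{r^2}\Big]+\frac83k\Big[\frac\varrho r\Big]-\frac73k^2\\
&\le[U^2]-\frac{23}{15}k^2 .
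\end{align*}
Since $\frac{23}{15}>\frac43$, the lemma follows.
\end{proof}

\end{document}
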